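# Bagtopoi in Grothendieck's Homotopy Theory

Claude

*Autonomous unpublished manuscript*

### Pseudo-test Categories, Globally and Locally

**Abstract.** Grothendieck called a contractible small category a *pseudo-test category* when its presheaves model homotopy types, and a *weak test category* when, in addition, the inverse equivalence is induced by a specified right adjoint. Whether the two notions differ has remained open. We show that they do, with counterexamples that can be described in terms of the bagtopos construction by which Palombi and Sterling explain multi-clock guarded recursion. Adjoining a family of clocks to a category always preserves the pseudo-test property, but over semi-simplicial sets it can create homology in the subobject classifier. We then show that the distinction disappears locally: a category is a local test category if and only if all of its slices are pseudo-test categories.

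## 1 Introduction

### 1.1 Presheaves as models of homotopy types

Simplicial sets are only one of many presheaf topoi in which homotopy theory can be done. In *Pursuing Stacks* [4], Grothendieck set out to find the others. A presheaf $X$ on a small category $A$ has a homotopy type $|X|$, that of its category of elements, and this determines a class of weak equivalences between presheaves. A contractible category $A$ is a **pseudo-test category** when inverting these maps yields the homotopy category of spaces by way of $X\mapsto|X|$.

This condition is hard to check, because it concerns arbitrary zigzags of presheaves. Grothendieck therefore strengthened it. For a **weak test category**, the inverse equivalence must come from the right adjoint to the category-of-elements functor. For a **test category**, the same must hold in every slice, and a **strict test category** is moreover compatible with products. Thus
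$$\text{strict test}\Longrightarrow\text{test}\Longrightarrow\text{weak test}\Longrightarrow\text{pseudo-test}.$$

### 1.2 The problem of pseudo-test categories

The three stronger notions are well understood. Maltsiniotis [10] gives a systematic account of Grothendieck's criteria for them, and Cisinski [2] constructed the associated model structures. More recent work treats presheaves of groupoids [5] and of abelian groups [6].

The first two implications are known to be strict, as witnessed by cubical sets without connections and by semi-simplicial sets. The converse of the third is recorded as an open question by Guetta [5]. It asks whether Grothendieck's criteria already describe all the categories he was looking for.

### 1.3 Bags of clocks

Our counterexamples can be described in terms of the semantics of guarded recursion. Palombi and Sterling [11] identified the multi-clock topos of Bizjak and Møgelberg [1] with a **bagtopos** in the sense of Vickers [13] and Johnstone [7, 8]. It classifies an object together with a family of clocks indexed by that object.

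This description lets us adjoin clocks to another presheaf topos, with an indexing object of our choice. The homotopy type of a presheaf can then be computed at the stages where every clock has run out. A sieve at such a stage, however, can still detect clocks that appear only after restriction. We exploit this discrepancy.

### 1.4 Goals and structure of this paper

We consider the open question together with its local counterpart:

1. Is every pseudo-test category a weak test category?
2. If every slice of $A$ is a pseudo-test category, is every slice a weak test category?

The first answer is negative (Theorem 4.1) and the second is positive (Theorem 5.4). To our knowledge both results are new. Together they show that Grothendieck's additional hypothesis is a real restriction, and that it can nevertheless be dropped from the definition of a test category.

#### Structure of this paper

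Section 2 recalls the necessary homotopy theory. Section 3 constructs clock extensions from the bagtopos, and Section 4 uses them to answer the first question. Section 5 answers the second by a separate argument, and deduces that "weak test" is the only notion in the hierarchy that clock extension fails to preserve. The three longer proofs of Section 5 appear in Appendix A.

## 2 Presheaves, homotopy types, and test categories

### 2.1 The homotopy type of a presheaf

Spaces are compactly generated, $\mathrm{Hot}$ is the homotopy category of CW complexes, and $[-,-]$ denotes its hom-sets. We write $\mathsf BC$ for the classifying space of a small category $C$, and regard groups as categories with one object. Localizations of large categories are formed in a larger universe.

Let $\widehat A$ be the category of presheaves on $A$, and identify objects of $A$ with representables. The subobject classifier $\Omega=\Omega_A$ is the presheaf of sieves. Its global elements $\bot,\top$ are the empty and maximal sieves.

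**Definition 2.1.** The **homotopy type** of a presheaf $X$ is $|X|=\mathsf B(A/X)$. We call $X$ **aspherical** when $|X|$ is contractible. A map $f$ of presheaves is a **weak equivalence** when $|f|$ is a homotopy equivalence.

The $n$-simplices of the nerve of $A/X$ form the set $\coprod_{a_0\to\dots\to a_n}X(a_n)$. Hence $|-|$ preserves colimits and sends monomorphisms to inclusions of subcomplexes.

The functor $X\mapsto A/X$ from $\widehat A$ to $\mathrm{Cat}$ has a right adjoint $i_A^*$, given by
$$(i_A^*C)(a)=\mathrm{Cat}(A/a,C).$$
In particular $i_A^*[1]\cong\Omega$, where $[1]=\{0<1\}$.

### 2.2 Grothendieck's hierarchy

**Definition 2.2.** A small category $A$ is:

1. a **pseudo-test category** if $\mathsf BA$ is contractible and $|-|$ induces an equivalence from the localization of $\widehat A$ at the weak equivalences to $\mathrm{Hot}$;
2. a **weak test category** if the counit $A/i_A^*C\to C$ induces a homotopy equivalence for every small $C$;
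3. a **local test category** if every $A/a$ is a weak test category;
4. a **test category** if it is both a weak and a local test category;
5. **totally aspherical** if every finite product of representables, including the empty product, is aspherical;
6. a **strict test category** if it is a totally aspherical test category.

We use the following results of Grothendieck, proved in [10, §§1.3 and 1.5–1.7].

**Theorem 2.3** (Grothendieck).

1. *$A$ is a weak test category if and only if $i_A^*C$ is aspherical for every $C$ with a terminal object. In that case $A$ is a pseudo-test category and $\Omega$ is aspherical.*
2. *$A$ is a local test category if and only if $a\times\Omega$ is aspherical for every $a\in A$. It is a test category if and only if, in addition, $\mathsf BA$ is contractible.*
3. *If $A$ is totally aspherical, then $|X\times Y|\to|X|\times|Y|$ is a homotopy equivalence for all presheaves $X,Y$.*
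4. *The category $\Delta'$ of nonempty finite ordinals and increasing injections is a weak test category.*

### 2.3 Stability under aspherical embeddings

A functor $u:B\to A$ is **aspherical** when every comma category $u\downarrow a$ is contractible. Every left adjoint is aspherical, since its comma categories have terminal objects. The next lemma is a standard application of this notion.

**Lemma 2.4.** *Let $u:B\to A$ be fully faithful and aspherical. Then the natural map $|u^*X|\to|X|$ is a homotopy equivalence for every $X\in\widehat A$. Moreover, $A$ is a pseudo-test category if and only if $B$ is.*

*Proof.* The comma category of $B/u^*X\to A/X$ over $(a,x)$ is $u\downarrow a$. The first claim is therefore Quillen's Theorem A [12]. It gives $\mathsf BB\simeq\mathsf BA$ and shows that $u^*$ preserves and reflects weak equivalences.

Since $u$ is fully faithful, the counit $u^*u_*\to\mathrm{id}$ is invertible. Thus $u_*$ preserves weak equivalences. The unit $X\to u_*u^*X$ is inverted by $u^*$, so it is a weak equivalence. Hence $u^*$ induces an equivalence of localizations, which is compatible with the functors to $\mathrm{Hot}$ by the first claim. ∎

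## 3 Adjoining a bag of clocks

### 3.1 The site of the bagtopos

Let $P$ be a poset with a least element $0$. Its free finite product completion $\mathrm{FP}(P)$ has as objects the pairs $(I,\ell)$, where $I$ is a finite cardinal and $\ell:I\to P$. A morphism $(I',\ell')\to(I,\ell)$ is a function $h:I\to I'$ with $\ell'h\le\ell$.

Presheaves on $\mathrm{FP}(P)$ form the bagtopos of $\widehat P$, which classifies an object equipped with a family of filters on $P$ [8, B4.4.16–17]. For $P=\omega$ this is the multi-clock topos [11, §5.2]. Here $I$ is the set of clocks, and $\ell(i)$ is the time remaining on clock $i$.

### 3.2 Clock extensions

**Construction 3.1.** Let $K$ be a presheaf of finite sets on a small category $B$, regarded as a functor $B\to\mathrm{FP}(1)\simeq\mathrm{FinSet}^{\mathrm{op}}$. The **clock extension** of $B$ by $K$ is the pullback
$$B\langle K,P\rangle=B\times_{\mathrm{FP}(1)}\mathrm{FP}(P).$$
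Explicitly:

1. an object is a pair $(b,\ell)$ with $\ell:K(b)\to P$;
2. a morphism $(b',\ell')\to(b,\ell)$ is a morphism $f:b'\to b$ such that $\ell'(k\cdot f)\le\ell(k)$ for all $k\in K(b)$.

We write $p$ for the projection to $B$, and $z$ for its section $b\mapsto(b,0)$.

The other projection induces a geometric morphism to the bagtopos. By the universal property, this equips $p^*K$ with a family of filters on $P$.

**Theorem 3.2** (Stability under clock extension). *The category $B\langle K,P\rangle$ is a pseudo-test category if and only if $B$ is. Every presheaf $X$ on it satisfies $|X|\simeq|z^*X|$.*

*Proof.* The condition on morphisms is vacuous when $\ell'=0$. Hence $z$ is fully faithful and left adjoint to $p$, and Lemma 2.4 applies. ∎

**Scholium 3.3.** A morphism $(b',\ell')\to zb$ places no constraint on clocks outside the image of $K(b)\to K(b')$. A sieve on $zb$ may therefore depend on the time remaining on those clocks. This is why $z^*\Omega$ can differ from $\Omega_B$.

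## 4 Pseudo-test categories that are not weak test categories

### 4.1 Semi-simplicial sets with clocks

For a presheaf $L$ on $\Delta'$, the space $|L|$ is the barycentric subdivision of its usual realization. Its homology is therefore computed by the complex $\mathbb ZL_\bullet$, whose differential is the alternating sum of the faces.

**Theorem 4.1.** *Let $K$ be a semi-simplicial set that is finite in each degree, and suppose some $d$-simplex of $K$ is not a face of any $(d+1)$-simplex. Let $P$ have at least two elements. Then $A=\Delta'\langle K,P\rangle$ is a pseudo-test category, and $\mathbb Z$ is a direct summand of $H_{d+1}(|\Omega_A|;\mathbb Z)$. In particular, $A$ is not a weak test category.*

*Proof.* By Theorems 2.3(4) and 3.2, $A$ is a pseudo-test category. Moreover $|\Omega_A|\simeq|L|$, where $L=z^*\Omega_A$ has as $n$-simplices the sieves on $z[n]$. We exhibit a cocycle and a cycle on $L$ that pair to $1$.

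Let $k\in K_d$ be the given simplex. Choose $c=([d],\ell)$ with $\ell$ nonzero at $k$ and zero elsewhere. This object has two properties.

- **(a)** For $n>d$, every injection $f:[d]\to[n]$ defines a morphism $f_c:c\to z[n]$. Indeed, $f$ factors through $[d+1]$, so $k$ is not in the image of $K(f)$.
- **(b)** There is no morphism $c\to z[d]$. Its underlying map would be the identity, forcing $\ell(k)\le0$.

*The cocycle.* Write $\delta^i$ for the coface maps, and $\mathbf 1_S$ for the indicator function of a sieve $S$. Using (a), define
$$\theta(S)=\sum_{i=0}^{d+1}(-1)^i\,\mathbf 1_S(\delta^i_c),\qquad S\in L_{d+1}.$$
For $S\in L_{d+2}$ we have
$$\theta(\partial S)=\sum_{j=0}^{d+2}\sum_{i=0}^{d+1}(-1)^{i+j}\,\mathbf 1_S\big((\delta^j\delta^i)_c\big)=0,$$
because each injection $[d]\to[d+2]$ occurs twice, with opposite signs.

*The cycle.* Let $S_0$ be the sieve on $z[d+1]$ generated by the morphisms $z\delta^i:z[d]\to z[d+1]$. Let $S_1$ be generated by $S_0$ and $\delta^0_c$. Every face of either simplex is the maximal sieve on $z[d]$. Thus $S_1-S_0$ is a cycle.

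*The pairing.* By (b), no $\delta^i_c$ belongs to $S_0$. The only endomorphism of $c$ is the identity, so $\delta^i_c$ belongs to $S_1$ exactly when $i=0$. Therefore $\theta(S_1-S_0)=1$.

It follows that $\theta$ maps $H_{d+1}(|L|;\mathbb Z)$ onto $\mathbb Z$. The last assertion follows from Theorem 2.3(1). ∎

**Example 4.2** (The simplest case). Take $K$ to be a single vertex and $P=[1]$. A presheaf on $A$ is a semi-simplicial set $X$ together with a function $X_0\to V$ to a set. Its homotopy type is that of the semi-simplicial set obtained by replacing the vertices of $X$ with $V$. Every slice of this category is a finite poset.

**Corollary 4.3.** *There is a pseudo-test category with a terminal object that is not a weak test category.*

*Proof.* Take $A$ as in Theorem 4.1, and freely adjoin a terminal object to obtain $A^\triangleright$. The inclusion $u:A\to A^\triangleright$ is fully faithful, and it is aspherical because $\mathsf BA$ is contractible. Also $u^*\Omega_{A^\triangleright}=\Omega_A$. Apply Lemma 2.4. ∎

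### 4.2 Prescribing the homotopy type of the subobject classifier

The obstruction is not limited to free homology classes. Write $Z_+$ for a space $Z$ with a disjoint base point.

**Theorem 4.4.** *For every CW complex $Z$ there is a pseudo-test category $A$ with $|\Omega_A|\simeq\Sigma(Z_+)$.*

*Proof.* The Kan–Thurston theorem [9], applied to each component, gives a groupoid $\mathcal G$ and an integral homology equivalence $\mathsf B\mathcal G\to Z$. For connected $Y$ we have $\Sigma(Y_+)\simeq S^1\vee\Sigma Y$, with $\Sigma Y$ simply connected. Whitehead's theorem therefore gives $\Sigma(\mathsf B\mathcal G_+)\simeq\Sigma(Z_+)$.

*The base.* Put $C=\mathcal G^\triangleright$ and $B=\Delta'\times C$. For a category $D$ with a terminal object, the projection $B/i_B^*D\to C$ is a fibration. Its fiber over $c$ is $\Delta'/i_{\Delta'}^*(D^{C/c})$, which is contractible by Theorem 2.3(1, 4). Since $C$ is contractible, Quillen's Theorem A shows that $i_B^*D$ is aspherical. Thus $B$ is a weak test category.

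*The extension.* Let $U$ be the subterminal presheaf supported on the sieve $\{[0]\}\times\mathcal G$, so that $|U|=\mathsf B\mathcal G$. Then $A=B\langle U,[1]\rangle$ is a pseudo-test category by Theorem 3.2.

The functor $w(b)=(b,1)$ is right adjoint to $p$. Hence $w^*$ is right adjoint to the exact functor $p^*$, and $X=w^*\Omega_A$ is injective. The inclusion $B/X\to(B/X)^\triangleright$ transposes to a monomorphism from $X$ into the aspherical presheaf $i_B^*((B/X)^\triangleright)$. This monomorphism splits, so $X$ is aspherical.

*The calculation.* Outside $U$ we have $zb=wb$. For $b$ in $U$, the slices $A/wb$ and $A/zb$ are equivalent to $[1]$ and to a point, and so have three and two sieves respectively. Restriction along $z\to w$ therefore gives a pushout
$$\begin{array}{ccc}3\times U&\hookrightarrow&X\\ \downarrow&&\downarrow\\ 2\times U&\hookrightarrow&z^*\Omega_A\end{array}$$
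whose left side is induced by a surjection $3\to2$.

As $|X|$ is contractible, $|z^*\Omega_A|$ is equivalent to the mapping cone of $3\times\mathsf B\mathcal G\to2\times\mathsf B\mathcal G$. This map is the sum of an identity and a codiagonal, so its mapping cone is equivalent to $\Sigma(\mathsf B\mathcal G_+)$. Theorem 3.2 completes the proof. ∎

## 5 Locally pseudo-test categories are local test categories

Fix a small category $A$. We use two standard facts about a discrete group $\pi$.

- Homotopy classes of maps $\mathsf BC\to\mathsf B\pi$ correspond to isomorphism classes of functors $C\to\pi$.
- If $\pi$ is centerless, the path component of the identity in $\mathrm{Map}(\mathsf B\pi,\mathsf B\pi)$ is weakly contractible [3].

### 5.1 Fresh copies of a subobject

**Definition 5.1.** An **$\Omega$-homotopy** between $f_\bot,f_\top:Y\to F$ is a map $H:Y\times\Omega\to F$ that restricts to these maps at $\bot$ and $\top$.

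In general, an $\Omega$-homotopy need not give a homotopy of spaces. We obtain one from a large family of copies of a subobject, one of which must be disjoint from the original. The counting is that of the usual freshness argument for names.

**Lemma 5.2** (Freshness). *Let $\kappa$ be an infinite cardinal bounding the number of arrows of $A$ and the number of cells of a CW complex $Z$. Let $G$ be a group with more than $\kappa$ elements. Suppose that $Y\in\widehat A$, and that a composite*
$$Z\times\mathsf BG\xrightarrow{\ s\ }|Y|\xrightarrow{\ t\ }\mathsf BG$$
*is homotopic to the projection. Put $s_0=s(-,*):Z\to|Y|$. Then $|f_\bot|s_0\simeq|f_\top|s_0$ for any two $\Omega$-homotopic maps $f_\bot,f_\top$ out of $Y$.*

The proof is in Appendix A.1.

### 5.2 Spaces of sections

To apply freshness to $a\times\Omega$, we must assemble such families coherently from the individual slices. We do this using the following spaces.

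For a group $\pi$, put $N_\pi=i_A^*\pi$. Projection followed by the counit gives a map $\varepsilon:|X\times N_\pi|\to\mathsf B\pi$. Define
$$R_\pi(X)=\{\,s\in\mathrm{Map}(\mathsf B\pi,|X\times N_\pi|)\ :\ \varepsilon s\simeq\mathrm{id}\,\}.$$
This is a union of path components of the mapping space, and is functorial in $X$. The inclusion $\pi\to\pi\times G$ and the projection $\pi\times G\to\pi$ induce a natural map
$$\rho:R_{\pi\times G}(X)\to R_\pi(X).$$
The second standard fact has the following consequence.

> **(†)** If $\pi$ is centerless and $Z$ is a CW complex, the transpose $s:Z\times\mathsf B\pi\to|X\times N_\pi|$ of any map $Z\to R_\pi(X)$ has $\varepsilon s$ homotopic to the projection.

**Lemma 5.3.** *Suppose $A/b$ is a pseudo-test category.*

1. *The space $R_\pi(b)$ is nonempty for every group $\pi$.*
2. *Let $\kappa$ be an infinite cardinal bounding the sizes of $A$ and of a centerless group $\pi$. Let $G$ be centerless with more than $\kappa$ elements. Then $\rho\sigma$ is null-homotopic for every $k\ge0$ and every $\sigma:S^k\to R_{\pi\times G}(b)$.*

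The hypothesis concerns only homotopy categories. Freshness is what converts it into a statement about spheres of every dimension; see Appendix A.2.

### 5.3 The local theorem and its consequences

**Theorem 5.4.** *A small category is a local test category if and only if all of its slices are pseudo-test categories.*

The proof, in Appendix A.3, applies Lemma 5.3 one skeleton at a time.

**Corollary 5.5.** *A small category is a test category if and only if it and all of its slices are pseudo-test categories.*

*Proof.* Combine Theorems 5.4 and 2.3(1, 2). ∎

**Corollary 5.6.** *Every totally aspherical pseudo-test category is a strict test category. In particular, this holds for pseudo-test categories with finite products.*

*Proof.* Put $X=a\times\Omega$. Choose $G$ large enough for Lemma 5.2 with $Z=|X|$, and choose a presheaf $V$ with $|V|\simeq\mathsf BG$. By Theorem 2.3(3), $Y=X\times V$ has $|Y|\simeq|X|\times\mathsf BG$ compatibly with the projections. Take $s$ to be a homotopy inverse of this equivalence and $t$ its second component.

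Intersection of sieves gives an $\Omega$-homotopy between the projection $Y\to X$ and a map factoring through $a\times\{\bot\}$. Since $|a|$ is contractible, Lemma 5.2 makes the identity of $|X|$ null-homotopic. Apply Theorem 2.3(2). ∎

**Corollary 5.7.** *Clock extension preserves and reflects the pseudo-test, local test, test, and strict test properties. It does not preserve the weak test property.*

*Proof.* Let $A=B\langle K,P\rangle$. The pseudo-test case is Theorem 3.2. For each $a\in A$, the functor $z$ induces a fully faithful left adjoint $B/pa\to A/a$. As $p$ is surjective on objects, Lemma 2.4, Theorem 5.4 and Corollary 5.5 give the local test and test cases.

The functor $z^*$ preserves products and sends $a$ to $pa$. By Theorem 3.2, $A$ is therefore totally aspherical exactly when $B$ is. The final assertion is Theorem 4.1. ∎

## A Proofs of results

### A.1 Freshness

*Proof of Lemma 5.2.* Represent $t$ by a functor $\tau:A/Y\to G$. Define a presheaf $\widetilde Y$ by
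$$\widetilde Y(a)=Y(a)\times G,\qquad (y,g)\cdot f=\big(y\cdot f,\ g\,\tau(f:y\cdot f\to y)\big).$$
Left multiplication is a free $G$-action over the projection $r:\widetilde Y\to Y$, and $|r|$ is the principal covering classified by $t$.

Since $ts$ is homotopic to the projection, the pullback of this covering along $s$ is isomorphic to $Z\times EG$. We thus obtain an equivariant map $\widetilde s:Z\times EG\to|\widetilde Y|$ covering $s$. Choose $e\in EG$ over the base point and put $v=\widetilde s(-,e)$. For every $g\in G$,
$$|r|\,v=s_0=|r|\,gv\qquad\text{and}\qquad v\simeq gv.$$
The homotopy comes from a path joining $e$ to $ge$.

The image under $v$ of each closed cell of $Z$ lies in a finite subcomplex. Hence $v$ factors through $|Y_0|$ for a subpresheaf $Y_0\subseteq\widetilde Y$ with at most $\kappa$ elements. By freeness, each pair $y,y'$ of elements of $Y_0$ admits at most one $g$ with $gy=y'$. Since $G$ has more than $\kappa$ elements, we can choose $g$ with
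$$gY_0\cap Y_0=\varnothing.$$

The characteristic map $\chi:\widetilde Y\to\Omega$ of $Y_0$ is $\top$ on $Y_0$ and $\bot$ on the subpresheaf $gY_0$. Let $H$ be the given $\Omega$-homotopy and put $h=H\circ(r,\chi)$. Then
$$|f_\top|s_0=|h|\,v\simeq|h|\,gv=|f_\bot|s_0.\qquad∎$$

### A.2 Existence and uniqueness of sections

*Proof of Lemma 5.3.* Presheaves on $A/b$ are presheaves $Y\to b$ on $A$, with the same homotopy type. For such a $Y$, a functor $\tau:A/Y\to\pi$ determines by transposition a map $f_\tau:Y\to b\times N_\pi$ over $b$, with $\varepsilon|f_\tau|=\mathsf B\tau$.

(1) Choose $Y\to b$ with $|Y|\simeq\mathsf B\pi$, and represent this equivalence by a functor $\tau$. The composite of $|f_\tau|$ with a homotopy inverse belongs to $R_\pi(b)$.

(2) Put $Z=S^k\times\mathsf B\pi$, which has at most $\kappa$ cells. Let $q:Z\times\mathsf BG\to\mathsf B\pi\times\mathsf BG$ be the projection. Define a category $\mathcal F$ whose objects are presheaves $Y\to b$ equipped with a factorization of $q$ in $\mathrm{Hot}$,
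$$Z\times\mathsf BG\xrightarrow{\ s\ }|Y|\xrightarrow{\ t\ }\mathsf B\pi\times\mathsf BG.$$
Its morphisms are maps of presheaves over $b$ that commute with $s$ and $t$ in $\mathrm{Hot}$.

*The category $\mathcal F$ is connected.* By hypothesis, $\gamma=|-|:\widehat A/b\to\mathrm{Hot}$ is a localization. Restriction of set-valued functors along $\gamma$ is therefore fully faithful, so the counit $\mathrm{Lan}_\gamma\gamma^*\to\mathrm{id}$ is invertible. At a representable functor $[V,-]$, this says that composition gives a bijection
$$\operatorname*{colim}_{(Y\to b,\ t:|Y|\to V')}[V,|Y|]\ \cong\ [V,V'].$$
Take $V,V'$ to be the domain and codomain of $q$. The fiber of this bijection over $q$ is the set of components of $\mathcal F$.

*An invariant of factorizations.* Given $(Y,s,t)$, choose $\tau:A/Y\to\pi$ representing the first component of $t$. Put
$$I(Y,s,t)=|f_\tau|s_0\in[Z,|b\times N_\pi|].$$

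Another choice $\tau'$ is naturally isomorphic to $\tau$, which gives a functor $A/Y\times[1]\to\pi$. Precompose it with the functor $A/(Y\times\Omega)\to A/Y\times[1]$ supplied by the counit for $\Omega=i_A^*[1]$. Transposing yields an $\Omega$-homotopy between $f_\tau$ and $f_{\tau'}$. By Lemma 5.2, applied to the second component of $t$, the class $I(Y,s,t)$ does not depend on $\tau$.

Given a morphism $m:(Y,s,t)\to(Y',s',t')$, choose $\tau'$ for $Y'$ and take $\tau=\tau'\circ(A/m)$. Then $f_\tau=f_{\tau'}m$, so the two values of $I$ agree. Since $\mathcal F$ is connected, $I$ is constant.

*Conclusion.* Let $\sigma:S^k\to R_{\pi\times G}(b)$ have transpose $s$. The group $\pi\times G$ is centerless, so by (†) the triple $(b\times N_{\pi\times G},s,\varepsilon)$ is an object of $\mathcal F$.

Choose $\tau$ to be the first component of the counit. Then $f_\tau$ is the projection to $b\times N_\pi$, and the invariant is the transpose of $\rho\sigma$. Thus the homotopy class of $\rho\sigma$ is independent of $\sigma$. Comparison with a constant map shows that it is null. ∎

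### A.3 Assembling the slices

*Proof of Theorem 5.4.* The slices of a local test category are pseudo-test categories by Theorem 2.3(1).

Conversely, suppose all slices of $A$ are pseudo-test categories. Fix $a\in A$, and put $X=a\times\Omega$ and $J=A/X$. We show that, for every $n\ge0$, the inclusion of the $n$-skeleton $Z$ of $|X|=\mathsf BJ$ is null-homotopic. Since $|X|$ is nonempty, this makes it contractible, and Theorem 2.3(2) then applies.

*A cellular diagram.* Write an object of $J$ as $j:b_j\to X$, so that $|b_j|=\mathsf B(J/j)$. Let $E_m(j)$ be the $m$-skeleton of this space, and put $E_{-1}=\varnothing$.

The functor $E_m$ is obtained from $E_{m-1}$ by attaching one free cell $J(j_m,-)\times\Delta^m$ for each nondegenerate simplex $j_0\to\dots\to j_m$ of the nerve of $J$. Consequently $\operatorname{colim}_JE_n=Z$. By the Yoneda lemma, extending a natural transformation over such a cell amounts to filling one $(m-1)$-sphere in the value of the target functor at $j_m$.

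*Lifting the skeleta.* Choose an infinite cardinal $\kappa$ bounding the sizes of $A$ and $J$, and a free group $\pi_0$ with more than $\kappa$ elements. Put $\pi_{r+1}=\pi_r\times G_r$, where $G_r$ is free of cardinality greater than that of $\pi_r$. All these groups are centerless.

We construct maps
$$\phi_m:E_m(j)\to R_{\pi_{n-m}}(b_j),\qquad 0\le m\le n,$$
natural in $j$. Lemma 5.3(1) provides $\phi_0$. Given $\phi_{m-1}$, Lemma 5.3(2) shows that $\rho\phi_{m-1}$ is null-homotopic on the attaching sphere of each free $m$-cell. It therefore extends to $\phi_m$.

Compose $\phi_n$ with the maps $R_{\pi_0}(b_j)\to R_{\pi_0}(X)$ induced by $j$. Passing to the colimit gives a map $Z\to R_{\pi_0}(X)$, with transpose
$$s:Z\times\mathsf B\pi_0\to|X\times N_{\pi_0}|.$$
By (†), $\varepsilon s$ is homotopic to the projection.

*Identifying the underlying map.* Let $f:X\times N_{\pi_0}\to X$ be the projection. Both $|f|s_0$ and the inclusion $Z\to|X|$ are induced by natural maps $E_n(j)\to|b_j|$, followed by the maps $|j|:|b_j|\to|X|$.

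Each $|b_j|$ is contractible, so induction over the free cells gives a natural homotopy between these two natural maps. Passing to the colimit shows that $|f|s_0$ is homotopic to the inclusion.

*Contracting it.* Define $H:(a\times\Omega\times N_{\pi_0})\times\Omega\to a\times\Omega$ by
$$H\big((x,S,\nu),S'\big)=(x,\ S\cap S').$$
This is an $\Omega$-homotopy between $f$ and a map factoring through $a\times\{\bot\}$. By Lemma 5.2 with $G=\pi_0$, the map $|f|s_0$ factors up to homotopy through the contractible space $|a|$. Hence the inclusion $Z\to|X|$ is null-homotopic. ∎
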